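\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\F{\mathbf{F}}
\def\Pc{\mathcal{P}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\Hc{\mathcal{H}}
\def\I{\mathcal{I}}
\def\p{\partial}
\def\vp{\varphi}
\def\eps{\varepsilon}
\def\diff{{\rm d}}
\def\id{{\rm id}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Div{\mathop{\rm Div}\nolimits}
\def\coker{\mathop{\rm coker}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Smooth Poisson structures and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Poisson cohomology, normal forms, isolated singularities}
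\subjclass[2020]{53D17, 17B63, 58K50}
\begin{abstract}
We classify the germs of $C^\infty$ Poisson structures on $\R^3$ with an
algebraically isolated singularity and a given Taylor series, and we determine
the part of their Poisson cohomology that the Taylor series does not see. We do
the same on $\R^6$ for the real part of a holomorphic Poisson structure with an
isolated singularity and non-constant periods. The complete invariants are the
holonomy and the periods of the Milnor fibres.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Darboux's theorem, a symplectic structure has no local invariants.
A.~Weinstein showed in \cite{wei} that the local invariants of a Poisson
structure are those of a transverse structure which vanishes at the point
considered. The basic local problem is therefore to classify the germs of
Poisson structures $\pi$ with $\pi(0)=0$. Its infinitesimal version is the
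computation of the Poisson cohomology $H^k(\pi)$ of A.~Lichnerowicz
\cite{lic}: the spaces $H^0$, $H^1$ and $H^2$ consist respectively of the
Casimirs, the outer infinitesimal symmetries and the infinitesimal deformations
of $\pi$.

Each of these problems has an algebraic half, which concerns Taylor series,
and an analytic half, which concerns the passage from Taylor series to smooth
germs. In dimension two, see \cite{mon}. In dimension three, A.~Pichereau
\cite{pic} computed the algebraic and formal cohomology of the bracket
\begin{equation}\label{bracket}
\{x,y\}=\frac{\p\vp}{\p z},\qquad \{y,z\}=\frac{\p\vp}{\p x},\qquad
\{z,x\}=\frac{\p\vp}{\p y},
\end{equation}
for every weight homogeneous polynomial $\vp$ with an isolated singularity, and
deduced its formal deformations \cite{pic2}.

For these brackets, the analytic half has been studied mainly when $\vp$ is
quadratic, and the three cases that occur behave differently. For
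$\mathfrak{so}_3$, J.~Conn's theorem \cite{conn} says that the Taylor series
determines the germ, and the cohomology is given in \cite{gw}. For
$\mathfrak{sl}_2(\R)$, the Taylor series does not determine the germ \cite{wei};
I.~M\u{a}rcu\c{t} and F.~Zeiser computed the cohomology in \cite{mz1} and asked
for the classification. For $\mathfrak{sl}_2(\C)$, viewed as a real Lie
algebra, they computed the cohomology and proved linearization by the
Nash--Moser method \cite{mz2}. The cohomology of the other linear structures on
$\R^3$ is in \cite{hz}.

We treat the analytic half for an arbitrary isolated singularity, weight
homogeneous or not. Let $\pi_0$ be a structure of the form (\ref{bracket}), up
to an invertible factor, and let $\M$ be the set of Poisson germs with the same
Taylor series as $\pi_0$, modulo the diffeomorphisms infinitely tangent to the
identity. Every Poisson germ on $\R^3$ with an algebraically isolated zero
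belongs to such a set (Proposition \ref{reduction}).

Over $\R$, the answer depends on the number $\kappa$ of circles in which
$\{\vp=0\}$ cuts a small sphere. For a first idea, take $\vp$ homogeneous:
then $\kappa$ is twice the number of ovals of the projective curve $\vp=0$,
plus one if the degree is odd. Let $\D$ be the group of germs of
diffeomorphisms of the half-line that are infinitely tangent to the identity.
If $\kappa\geq1$, Theorem \ref{classopen} gives
$$
\M\simeq\prod_C\Hom(\pi_1(C),\D)/\D,
$$
where $C$ runs over the $\kappa+1$ regions into which the circles cut the
sphere. In Section \ref{cohomology} we obtain exact sequences
$$
0\to\T^{\oplus n_k}\to H^k(\pi_0)\to\hat H^k(\pi_0)\to0,\qquad
(n_0,n_1,n_2,n_3)=(\kappa+1,\,2\kappa,\,\kappa-1,\,0),
$$
where $\hat H^k$ is the formal cohomology and $\T$ is the space of flat germs
on the half-line.

Suppose now that $\kappa=0$, or that $\vp$ is complex and $\pi_0$ is the real
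part of (\ref{bracket}). The Milnor fibre is then simply connected, and the
invariant is the cohomology class $P_0(t)$ of the symplectic form on the fibre
$\vp=t$. Theorem \ref{classsph} gives
$$
\M\simeq\{\hbox{flat perturbations of }P_0\}/
\{\hbox{changes of $t$ infinitely tangent to the identity}\}.
$$
In the complex case we assume here that $P_0$ is not constant, and the main
point is that the rank of a flat perturbation cannot then jump from four to six.

We deduce the exact range of validity of the theorems of Conn and of
M\u{a}rcu\c{t} and Zeiser among isolated singularities (Corollary
\ref{determined}). The Taylor series determines the smooth germ in the
following cases, and only in these:
\begin{itemize}
\item $\vp$ is real and $\kappa=1$;
\item $\vp$ is real, $\kappa=0$, and the area of the leaves is not constant up
to a flat function;
\item $\vp$ is complex, of type $A_1$ or $A_2$.
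\end{itemize}
No fast convergence method is needed.

The closest earlier result for general $\vp$ is due to R.~Moussu \cite{mou}:
a smooth integrable $1$-form with an algebraically isolated zero and without
holonomy has a smooth first integral. The smooth relative de Rham complex of
$\vp$ was studied by C.~Roche \cite{roc}. The passage from smooth to flat and
then to leafwise cohomology follows \cite{gin,mz1}. Our main tool, built in
Section \ref{coordinates}, consists of two systems of coordinates with
polynomial distortion, one around the singular fibre and one on its complement.
They reduce all the questions above to questions on a fixed compact manifold.

\section{The Poisson structures associated to an isolated singularity}

\subsection{Jacobian structures on $\F^3$}

Let $\F$ be $\R$ or $\C$. We regard $\F^3$ as a real manifold, whose points are
denoted by $m$. Unless otherwise stated, objects are real, smooth, and
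considered as germs at the origin. An object is \emph{flat} along a set if all
its derivatives vanish there.

We fix $\vp\in\F[x,y,z]$, with $\vp(0)=0$ and $\diff\vp(0)=0$, whose Milnor
number
$$
\mu=\dim_\F\F[[x,y,z]]/\langle\p_x\vp,\p_y\vp,\p_z\vp\rangle
$$
is finite. We also fix a volume form $\nu$, smooth if $\F=\R$ and holomorphic
if $\F=\C$. The associated \emph{Jacobian} bracket is defined by
$\{f,g\}\,\nu=\diff f\wedge\diff g\wedge\diff\vp$. We denote by $\pi_0$ this
Poisson structure if $\F=\R$, and four times its real part if $\F=\C$. Away
from the origin, the leaves of $\pi_0$ are the components of the fibres of
$\vp$, with the symplectic form $\sigma_0=\Re(\nu/\diff\vp)$.

\begin{dfn}
We denote by $\Pc$ the set of Poisson germs $\pi$ such that $\pi-\pi_0$ is flat
at $0$, by $\G$ the group of germs of diffeomorphisms $\Phi$ such that
$\Phi-\id$ is flat at $0$, and by $\M$ the quotient $\Pc/\G$.
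\end{dfn}

By Borel's lemma, a germ formally equivalent to $\pi_0$ is isomorphic to an
element of $\Pc$. The isomorphism classes of such germs are thus the orbits in
$\M$ of the formal automorphisms of $\pi_0$.

\begin{prp}\label{reduction}
Let $\pi$ be a Poisson germ on $\R^3$, vanishing at $0$, whose coefficients
generate an ideal of finite codimension in $\R[[x,y,z]]$. In suitable
coordinates, $\pi\in\Pc$ for some pair $(\vp,\nu)$.
\end{prp}
\begin{proof}
The Jacobi identity says that $\omega=\iota_\pi(\diff x\wedge\diff
y\wedge\diff z)$ satisfies $\omega\wedge\diff\omega=0$. By the formal Frobenius
theorem \cite{mal,mou}, an integrable formal $1$-form in three variables with
an algebraically isolated zero equals $\hat g\,\diff\hat f$, with $\hat g$
invertible and $\hat f(0)=0$. Choose smooth $f,g$ with these Taylor series. As
$f$ has finite Milnor number, it is a polynomial $\vp$ in suitable coordinates
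\cite{tou}. Take $\nu=g^{-1}\diff x\wedge\diff y\wedge\diff z$.
\end{proof}

Likewise, by \cite{mal}, every holomorphic Poisson germ on $\C^3$ with an
isolated zero is Jacobian.

\subsection{Moderate and negligible objects}

Let $\rho$ be a positive function. A map or tensor is \emph{moderate} in $\rho$
if each of its derivatives is $O(\rho^{-n})$ for some $n$. It is
\emph{negligible} in $\rho$ if each of its derivatives is $O(\rho^{n})$ for all
$n$. The product of a moderate object and a negligible one is negligible, and
both properties are preserved by moderate changes of coordinates.

Put $V=\{\vp=0\}$. Being flat at $0$ is the same as being negligible in $|m|$.
By the \L ojasiewicz inequality \cite{tou}, being flat along $V$ is the same as
being negligible in $|\vp|$; in particular, a tensor defined off $V$ and
negligible in $|\vp|$ extends smoothly by zero. Since $\mu$ is finite, we also
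have $|\diff\vp|\geq c|m|^e$ for some $c,e>0$.

\begin{lma}\label{moser}
\hfill
\begin{enumerate}
\item If $f-\vp$ is flat at $0$, there is $\Phi\in\G$ with $f\circ\Phi=\vp$. If
$f-\vp$ is flat along $V$, one can take $\Phi-\id$ flat along $V$.
\item Let $\pi\in\Pc$ and let $\theta$ be a $1$-form flat at $0$. Adding
$\diff\theta$ to the symplectic forms of the leaves of $\pi$ gives an element
of $\Pc$, which is carried to $\pi$ by an element of $\G$ fixing the Casimirs.
\end{enumerate}
\end{lma}
\begin{proof}
For (1), the differential of $f_s=\vp+s(f-\vp)$ has a right inverse $R_s$ which
is moderate in $|m|$. Integrate the flat vector field $-R_s(f-\vp)$ for $0\leq
s\leq1$.

For (2), adding $s\,\diff\theta$ gives the Poisson structure
$\pi_s^\sharp=\pi^\sharp(1+s\,(\diff\theta)^\flat\pi^\sharp)^{-1}$, which lies
in $\Pc$. By Moser's argument, the family $\pi_s$ is trivialized by the flow of
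$\pm\pi_s^\sharp(\theta)$. This field is flat at $0$ and tangent to the leaves.
\end{proof}

\subsection{Coupling data}

Let $L$ be a manifold and let $\pi$ be a Poisson structure on an open subset of
$L\times\F$, non-degenerate on $T^*L$. We write $t$ for the coordinate on $\F$.
The distribution $\pi^\sharp(T^*L)$ is a connection for the projection to $L$,
with horizontal lifts $\tilde u=u+\Gamma(u)$. The bivector $\pi$ is the sum of
a vertical bivector $w$ and of a horizontal one, whose inverse is a $2$-form
$\sigma$ on $L$ depending on $t$. By Yu.~Vorobjev \cite{vor}, the Jacobi
identity implies that, for all vector fields $u,v$ on $L$,
\begin{eqnarray}
[\tilde u,w]&=&0,\label{v1}\\
{}[\tilde u,\tilde v]-\widetilde{[u,v]}&=&
  \pm\, w^\sharp\bigl(\diff(\sigma(u,v))\bigr),\label{v2}\\
\diff_\Gamma\sigma&=&0,\label{v3}
\end{eqnarray}
where $\diff_\Gamma$ is the exterior derivative on $L$, computed with
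horizontal lifts. The rank of $\pi$ is $\dim L$ plus the rank of $w$. In
coordinates where $t=\vp$, the data $(\Gamma,w,\sigma)$ of $\pi_0$ are
$(0,0,\sigma_0)$.

\section{Isolated singularities and moderate coordinates}\label{coordinates}

\subsection{The Milnor fibration}

We recall some facts from \cite{mil}. Let $B$ be the closed ball of small
radius $\eps$, let $K=V\cap\p B$ be the link, and let $T=B\cap\{|\vp|\leq\delta\}$,
with $\delta\ll\eps$, be the Milnor tube. The map $\vp$ fibres $T-V$ over
$\{0<|t|\leq\delta\}$, with compact fibres $F_t$. The inclusions of $T-V$ and of
$\p B-K$ in $B-V$ are homotopy equivalences. So is the inclusion $F'_t\subset
F_t$ of the fibre of a smaller tube. There are two situations.

$\bullet$ We say that $\vp$ is of \emph{open type} if $\F=\R$ and $K$ consists
of $\kappa\geq1$ circles. Then $F_\delta\cup F_{-\delta}$ has $\kappa+1$
components $C$. Each has the homotopy type of a graph, and
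$\sum_Cb_1(C)=\kappa-1$.

$\bullet$ Otherwise, $\vp$ is of \emph{spherical type}. If $\F=\R$, we may
assume $\vp\geq0$, and $F_t$ is a $2$-sphere for $t>0$. If $\F=\C$, then $F_t$
has the homotopy type of a wedge of $\mu$ spheres of dimension $2$.

A \emph{sector} $S$ is one of the intervals $(0,\delta]$, $[-\delta,0)$ if
$\F=\R$. If $\F=\C$, it is the part of $\{0<|t|\leq\delta\}$ where $\arg t$ lies
in a proper closed arc. We shrink $\eps$ and $\delta$ whenever necessary.

\begin{prp}\label{charts}
\hfill
\begin{enumerate}
\item Over each sector $S$, there is a trivialization $\Psi:F\times S\to
T\cap\vp^{-1}(S)$ of $\vp$ such that $\Psi$ and $\Psi^{-1}$ are moderate in
$|t|=|\vp|$.
\item For $N$ large, there is an open embedding of
$$
\{(k,r,t)\in K\times(0,\eps)\times\F\mid |t|<r^N\}
$$
in $\F^3-\{0\}$ for which $\vp=t$ and $|m|=r+O(r^2)$. It is moderate in $r$, as
is its inverse. Near the origin, its image contains $\{|\vp|<|m|^{N+1}\}$.
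\end{enumerate}
\end{prp}
We call $\Psi$ a \emph{Milnor chart} and $(k,r,t)$ the \emph{horn coordinates}.
The vector field in the proof is of the kind used to describe monodromy on a
resolution, as in \cite{aca}.
\begin{proof}
$\quad1.$ By Hironaka's theorem \cite{hir}, there is a proper analytic map
$b:\tilde B\to B$, which is an isomorphism off the origin, such that $\vp\circ
b$ is locally a monomial $\pm y^a$. We begin by blowing up the origin, so that
$|m|^2\circ b$ is locally the product of a positive function and some
$|y^{a'}|^2$. The Jacobian of $b$ vanishes only over $0$. By the \L ojasiewicz
inequality, $b^{-1}$ is therefore moderate in $|m|$, and a fortiori in $|\vp|$.

On the compact set $b^{-1}(T)$ there is a smooth vector field $\xi$, tangent to
$\p B$, with $\xi(\vp)=\vp$. Indeed, near a point over $0$ one takes the real
Euler field of a coordinate $y_i$ with $a_i>0$, divided by $a_i$. Near the
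other points, $\vp$ and its restriction to $\p B$ are submersions. These local
fields are glued by a partition of unity. The map
$$
(c,s)\mapsto b\bigl(\exp(\log(s/\delta)\,\xi)\,c\bigr)
$$
is a diffeomorphism from $(T\cap\{|\vp|=\delta\})\times(0,\delta]$ onto $T-V$.
By Gronwall's inequality, the derivatives of order $j$ of $\exp(\tau\xi)$ are
$O(\exp(c_j|\tau|))$. So this map and its inverse are moderate in $s$. Trivializing
$T\cap\{|\vp|=\delta\}$ over an arc gives (1).

$\quad2.$ The same construction, applied to $|m|^2$ on the strict transform of
$V$, identifies $K\times(0,\eps]$ with $V\cap B-\{0\}$. We have $|m|=r$, and
the identification is moderate in both directions. For $t\in\F$, put
$Y_t=t\,\overline{\nabla\vp}/|\nabla\vp|^2$, so that $\diff\vp(Y_t)=t$. We send
$(k,r,t)$ to the image of $(k,r)\in V$ by the time one flow of $Y_t$.

The field $Y_t$ and its first derivatives are $O(|t|\,|m|^{-2e})$. If $N\geq
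2e+2$, the point therefore moves by $O(r^2)$ and the variational equations have
bounded linear part. Hence all derivatives of the flow are moderate. The
inverse map is obtained from the time one flow of $-Y_{\vp(m)}$. It satisfies
the same estimates, and it is defined when $|\vp(m)|<|m|^{N+1}$.
\end{proof}

In horn coordinates we put $L=K\times(0,\eps)$ and $\chi=\chi_0(t/r^N)$, where
$\chi_0$ has compact support in $\{|t|<1\}$ and equals $1$ on $\{|t|\leq1/2\}$.
The function $\chi$ is moderate in $r$. If $\beta$ is negligible in $r$, then
$\chi\beta$ thus extends by zero both to $\F^3$, where it is flat at $0$, and to
$K\times(-\infty,\eps)\times\F$. For such a form $\beta$ on $L$, depending on
$t$, define
$$
J\beta=\chi\int_0^r\chi\,\iota_{\p_r}\beta\;\diff r .
$$
This form is flat at $0$, and it is flat along $V$ if $\beta$ is. Since $\chi=1$
near $t=0$, we have
\begin{equation}\label{homotopy}
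\beta=\diff_LJ\beta+J\diff_L\beta\qquad\hbox{modulo forms flat along }V.
\end{equation}

\subsection{Adapted Poisson structures}

We say that $\pi\in\Pc$ is \emph{adapted} if $\pi-\pi_0$ is flat along $V$. In
a Milnor chart, the data $\Gamma$, $w$ and $\sigma-\sigma_0$ of such a structure
are negligible in $|t|$.

\begin{prp}\label{adapted}
Each $\pi\in\Pc$ is carried to an adapted structure by some $\Phi\in\G$. If
$\vp$ is a Casimir of $\pi$, one can take $\vp\circ\Phi=\vp$.
\end{prp}
\begin{proof}
There is nothing to prove if $K$ is empty. Otherwise we use horn coordinates,
in which $\Gamma$, $w$ and $\sigma-\sigma_0$ are negligible in $r$.

$\quad1.$ The vector field $\p_r+\chi\Gamma(\p_r)$ is smooth on
$K\times(-\infty,\eps)\times\F$. Let $\tau$ be the function which is constant on
its orbits and equals $t$ for $r\leq0$. Then $f=\vp+\chi\,(\tau-t)$ differs
from $\vp$ by a germ flat at $0$. Near the zeros of $f$ other than the origin,
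we have $\chi=1$ and $f=\tau$.

There we use the coordinates $(k,r,\tau)$. The connection and the vertical
bivector are unchanged, their coefficients $\Gamma$ and $w$ are still
negligible in $r$, and now $\Gamma(\p_r)=0$. By (\ref{v1}), $\p_rw=0$. The
Taylor coefficients of $w$ along $\tau=0$ are thus independent of $r$ and tend
to $0$ with $r$, so they vanish. For a vector field $v$ on $K$, Equation
(\ref{v2}) now shows that $\p_r\Gamma(v)$ is flat along $\tau=0$. The same
argument shows that $\Gamma$ is flat along $\tau=0$. Hence $\pi^\sharp(\diff f)$
is flat along $\{f=0\}$. By Lemma \ref{moser}(1), we may assume that
$\pi^\sharp(\diff\vp)$ is flat along $V$. This step is not needed if $\vp$ is a
Casimir.

$\quad2.$ In horn coordinates, $\Gamma$ and $w$ are now flat along $t=0$. By
(\ref{v3}), so is $\diff_L\sigma$. Put $\theta=J(\sigma-\sigma_0)$, and let
$\pi_1$ be obtained from $\pi_0$ by adding $\diff\theta$ to $\sigma_0$. By
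(\ref{homotopy}), $\pi-\pi_1$ is flat along $V$. Lemma \ref{moser}(2) gives an
element of $\G$ which preserves $\vp$ and carries $\pi_1$ to $\pi_0$. It carries
$\pi$ to an adapted structure.
\end{proof}

\begin{lma}\label{unique}
Let $\Phi\in\G$ carry an adapted structure $\pi$ to an adapted structure $\pi'$.
Then $\vp\circ\Phi-\vp$ is flat along $V$. Moreover, if $F'_t$ is the fibre of a
sufficiently small tube, then $\Phi:F'_t\to T$ is homotopic to the inclusion
within $\{|\vp-t|<|t|/2\}$, for $t$ small.
\end{lma}
\begin{proof}
Put $f=\vp\circ\Phi$ and consider a curve $\gamma(r)=(k,r,0)$ in $V$. Its
velocity is $\pi^\sharp(a)$, for a covector $a$ moderate in $r$. So the velocity
of $\Phi\circ\gamma$ is $\pi'^\sharp(\Phi_*a)$. As
$|\pi'^\sharp(\diff\vp)|=O(|\vp|\,|m|^j)$ for all $j$, the function
$u=f\circ\gamma$ satisfies $|u'|\leq c|u|$. It tends to $0$ with $r$, so it is
zero. Thus $\Phi(V)\subset V$. It follows that $\pi^\sharp(\diff f)$ is flat
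along $V$, and hence so are $\pi_0^\sharp(\diff f)$ and $\p_rf$. The Taylor
coefficients of $f-t$ along $t=0$ are then independent of $r$ and tend to $0$
with $r$. This proves the first assertion.

Deform $F'_t$ inside $F_t$ by decreasing the horn coordinate $r$ to
$|t|^{1/(N+2)}$ wherever it is larger. By the first assertion, the image of this
deformation by $\Phi$ stays in $\{|\vp-t|<|t|/2\}$. The deformation ends in the
ball of radius $2|t|^{1/(N+2)}$. On this ball, $\Phi-\id$ is $O(|t|^j)$ for all
$j$, so we can finish with the straight line homotopy.
\end{proof}

\section{Holonomy and leafwise cohomology}

Let $\Delta$ be the germ at $0$ of $[0,\infty)$ if $\F=\R$, and of $\C$ if
$\F=\C$. We denote by $\D$ the group of germs of diffeomorphisms $g$ of $\Delta$
such that $g-\id$ is flat at $0$. It acts on the space $\T^j$ of germs of
$j$-vector fields on $\Delta$ that are flat at $0$. We write $\T=\T^0$.

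\subsection{The holonomy}\label{holsection}

Let $\vp$ be of open type and let $\pi$ be adapted. Its leaves are defined by
the integrable form $\omega=\iota_\pi\nu$, and $\omega-\diff\vp$ is flat along
$V$. On each component of $T-V$ we now put $t=|\vp|$, so that the Milnor chart
identifies this component with $C\times(0,\delta]$.

Let $Q$ be a compact connected manifold, possibly with corners. A \emph{probe}
is a map $\lambda:Q\times(0,\delta')\to T-V$ which is moderate in $t$ and such
that $|\vp|\circ\lambda-t$ is negligible. Then $\pm\lambda^*\omega-\diff t$ is
negligible, so that $\pm\lambda^*\omega$ extends by $\diff t$, for $t\leq0$, to
a smooth integrable form. Consider the germs, at points of $Q\times\{0\}$, of
its first integrals which equal $t$ for $t\leq0$. By the Frobenius theorem,
they form a principal covering $\I_\lambda$ of $Q$ with discrete group $\D$.
Taking for $\lambda$ the Milnor chart, we get a covering $\I_C$ of $C$, and
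hence a class
$$
h_C(\pi)\in\Hom(\pi_1(C),\D)/\D,
$$
the quotient being by conjugation. We call it the \emph{holonomy} of $\pi$.

\begin{prp}\label{holonomy}
The classes $h_C(\pi)$ depend neither on the tube nor on the Milnor charts.
They are the same for two adapted structures in the same $\G$-orbit.
\end{prp}
\begin{proof}
In the Milnor chart, write a probe as $\lambda=(\lambda_t,\tau)$, with
$\lambda_t:Q\to C$. Fix a small $t_0$. For $t<t_0$, the formula
\begin{equation}\label{probe}
(q,s,t)\mapsto\bigl(\lambda_{(1-s)t+st_0}(q),\;(1-s)\tau(q,t)+st\bigr)
\end{equation}
defines a probe on $Q\times[0,1]$, because $(1-s)t+st_0\geq t$. It joins
$\lambda$ to $\lambda_{t_0}\times\id$. Hence
$\I_\lambda\simeq\lambda_{t_0}^*\I_C$.

A Milnor chart $\Psi'$ of the same or of a smaller tube is a probe, which gives
the first assertion. If $\Phi\in\G$ carries $\pi$ to $\pi'$, both adapted, then
Lemma \ref{unique} shows that $\Phi\circ\Psi'$ is a probe, and that it defines
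the same homotopy class of maps to $C$ as $\Psi'$. Its covering for $\pi'$ is
the covering of $\Psi'$ for $\pi$. This gives the second assertion.
\end{proof}

\subsection{The leafwise complex}

Let $\pi$ be adapted, and suppose that $\vp$ is either of open type or a Casimir
of $\pi$. Off the origin, $\pi$ is regular. Let $\mathcal N$ be the normal bundle
of its leaves. We denote by $\Omega^{*,j}$ the complex of leafwise forms with
values in $\wedge^j\mathcal N$ that are negligible in $|m|$, with the
differential given by the Bott connection.

In the spherical type, $\Hc$ denotes the local system $H^2(F_t,\R)$ on
$\Delta-\{0\}$. We write $\T^j(\Hc)$ for the space of $j$-vector fields with
values in $\Hc$ that are negligible in a constant frame over each sector.

\begin{prp}\label{leafwise}
Each class in $H^i(\Omega^{*,j})$ has a representative which is flat along $V$.
\begin{enumerate}
\item In the open type, $H^i(\Omega^{*,j})\simeq\bigoplus_CH^i(C,\T^j)$, where
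$\pi_1(C)$ acts on $\T^j$ through the holonomy. This space is zero for $i\geq2$.
\item In the spherical type, taking the class of such a representative on each
fibre identifies $H^i(\Omega^{*,j})$ with $\T^j$ if $i=0$, with $\T^j(\Hc)$ if
$i=2$, and with $\{0\}$ otherwise.
\end{enumerate}
\end{prp}
\begin{proof}
Modulo the forms flat along $V$, the differential is $\diff_L$, acting on each
component in horn coordinates. By (\ref{homotopy}), this quotient complex is
acyclic. We may therefore keep only the forms flat along $V$. They form the
direct limit, over all tubes, of the complexes of forms on $T-V$ that are
negligible in $|\vp|$. We first fix $\eps$ and let $\delta$ tend to $0$.

In the open type, we get on each $C$ a complex of fine sheaves. In the
coordinates given by a local section of $\I_C$, the Poincar\'e lemma with a
parameter shows that it resolves the local system with fibre $\T^j$. This gives
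(1) for fixed $\eps$. The same description holds for the pull-back of the
foliation by any probe, in particular by (\ref{probe}). So restriction to a
smaller tube is induced by a homotopy equivalence $C'\to C$, and is an
isomorphism.

In the spherical type, the de Rham complex of the compact manifold $F$ has a
continuous linear homotopy onto its cohomology. Applied fibrewise in a Milnor
chart, this homotopy preserves negligible forms. A partition of unity in $\arg
t$ is moderate and commutes with the leafwise differential, so primitives and
representatives can be glued. This gives (2), compatibly with restriction to
smaller tubes.
\end{proof}

\section{Smooth classification}

\subsection{The set $\M$ in the open type}

\begin{thm}\label{classopen}
If $\vp$ is of open type, the holonomy induces a bijection
$$
\M\simeq\prod_C\Hom(\pi_1(C),\D)/\D .
$$
\end{thm}
\begin{proof}
The map is well defined by Propositions \ref{adapted} and \ref{holonomy}.

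$\quad1.$ Let us show that it is surjective. A principal $\D$-covering of $C$ is
given by a cocycle $(g_{ij})$ on a finite open cover $(U_i)$. Extend each
$g_{ij}$ by the identity for $t\leq0$, and let $(\rho_i)$ be a partition of
unity. Near $U_i\times\{0\}$, define a function $I_i(c,t)$ by
$$
\sum_j\rho_j(c)\,g_{ji}(I_i)=t .
$$
Then $I_j=g_{ji}(I_i)$, and $I_i=t$ for $t\leq0$. The forms $\diff I_i/\p_tI_i$
thus glue to an integrable form which differs from $\diff t$ by a negligible
one. Doing this for all $C$, and using the Milnor charts, we obtain an
integrable form $\omega$ such that $\omega-\diff\vp$ is flat along $V$. The
bivector defined by $\iota_\pi\nu=\omega$ is an adapted Poisson structure with
the prescribed holonomy.

$\quad2.$ Let $\pi$ and $\pi'$ be adapted, with the same holonomy, and choose
isomorphisms $\I_C\simeq\I'_C$. If $I$ and $I'$ are corresponding local first
integrals, the equation $I(c,t)=I'(c,t')$ defines a map $(c,t)\mapsto(c,t')$. It
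does not depend on the choice of $I$, and it differs from the identity by a
negligible term. In the Milnor charts, these maps define a diffeomorphism
$\Phi$ with $\Phi-\id$ flat along $V$. After applying $\Phi$, the two structures
are still adapted and have the same leaves.

Their symplectic forms now differ by an element of $\Omega^{2,0}$. By
Proposition \ref{leafwise}(1), this difference is $\diff\theta$, with $\theta$
flat at $0$. We conclude by Lemma \ref{moser}(2).
\end{proof}

\begin{rem}
For $\mathfrak{sl}_2(\R)$, the components $C$ are two discs and an annulus, so
$\M$ is the set of conjugacy classes of $\D$. It is asked in \cite{mz1} whether
every germ with this linear part is one of Weinstein's deformations. The
holonomy of such a deformation is the flow of a smooth vector field at a fixed
time, whereas some elements of $\D$ lie in no smooth flow \cite{ser}. So the
answer is negative.
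\end{rem}

\subsection{The set $\M$ in the spherical type}

The \emph{period map} of $\pi_0$ is the section $P_0(t)=[\sigma_0|_{F_t}]$ of
$\Hc$. It is moderate. The group $\D$ acts on $P_0+\T^0(\Hc)$ by composition,
$\Hc_{g(t)}$ being identified with $\Hc_t$ along the segment from $t$ to $g(t)$.

If $\F=\C$, we use the classical description of the periods of $\nu/\diff\vp$
\cite{agv}. Each is a finite sum of terms $t^a(\log t)^ju(t)$, with $a$ rational
and $u$ holomorphic. In particular, a non-constant period $p$ satisfies
$|p'(t)|\geq|t|^n$ near $0$ in each sector, for some $n$.

\begin{lma}\label{rank}
Suppose that $\F=\C$ and that $P_0$ is not constant. Then each $\pi\in\Pc$ has
rank four off the origin.
\end{lma}
\begin{proof}
We may assume that $\pi$ is adapted. We have to show that $w=0$ for small $t$
in each Milnor chart $F\times S$. As $\Gamma$ is negligible, parallel transport
along paths of bounded length is defined near $0$ on any smaller sector, and
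differs from the identity by a negligible map. By (\ref{v1}), it preserves $w$.
So it suffices to consider the restriction
$w_c=a(t)\,\p_{t_1}\wedge\p_{t_2}$ of $w$ to one fibre $\{c\}\times S$, where
$t=t_1+it_2$.

By the Hurewicz theorem, there is a $2$-sphere in $F$ on which the period $p$ of
$\nu/\diff\vp$ is not constant. Write it as a family of loops
$\gamma(s,\cdot):[0,1]\to F$, based at $c$ and constant for $s=0$ and $s=1$. Let
$g_s$ be the parallel transport along $\gamma(s,\cdot)$. Then $g_0=g_1=\id$.

The derivative of $g_s$ in $s$ is the integral, along the loop, of the
curvature transported to the end point. By (\ref{v1}) and (\ref{v2}), this
reads
$$
\frac{\diff g_s}{\diff s}=w_c^\sharp(\diff H_s)\circ g_s,\qquad
H_s=\pm\int_0^1\sigma(\p_s\gamma,\p_u\gamma)\circ\tau_{s,u}^{-1}\;\diff u,
$$
where $\tau_{s,u}$ is the transport from $\gamma(s,u)$ to $\gamma(s,1)$. The
functions $H_s$ are moderate, and $\int_0^1H_s\,\diff s$ equals $\pm\Re p$ up to
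a negligible function. Since $g_s$ preserves $w_c$, we have
$a(g_s(t))=a(t)\det Dg_s(t)$, where $\det Dg_s-1$ is negligible. Integrating in
$s$, we can therefore factor out $a(t)$:
$$
0=|g_1(t)-g_0(t)|=|a(t)|\cdot\bigl|\diff(\Re p)(t)+\eta(t)\bigr|,
$$
with $\eta$ negligible. As $|\diff(\Re p)|=|p'|\geq|t|^n$, the last factor is
not zero for small $t$. Hence $a(t)=0$.
\end{proof}

\begin{thm}\label{classsph}
Let $\vp$ be of spherical type. If $\F=\C$, suppose that $P_0$ is not constant.
Then each class in $\M$ contains an adapted structure $\pi$ with Casimir $\vp$,
and the period map $P_\pi(t)=[\sigma|_{F_t}]$ induces a bijection
$$
\M\simeq\bigl(P_0+\T^0(\Hc)\bigr)/\D .
$$
\end{thm}
\begin{proof}
$\quad1.$ Let $\pi$ be adapted. In each Milnor chart we have $w=0$: this is
Lemma \ref{rank} if $\F=\C$, and it is trivial if $\F=\R$. By (\ref{v2}), the
connection is flat. As $F$ is compact and simply connected, transport to a base
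point defines a Casimir $f_S$ for small $t$ in any smaller sector, and
$f_S-\vp$ is negligible.

If $\F=\R$, put $f=f_S$. If $\F=\C$, choose a finite partition of unity
$(\rho_S)$, made of functions of $\arg t$ supported inside the smaller sectors,
and put
$$
f=\sum_S\rho_S(f_S)\,f_S\Big/\sum_S\rho_S(f_S).
$$
Then $f-\vp$ is flat along $V$ and $f$ is a Casimir. Lemma \ref{moser}(1)
carries $\pi$ to an adapted structure with Casimir $\vp$.

$\quad2.$ Such structures correspond to the closed leafwise forms $\sigma$ with
$\sigma-\sigma_0$ flat along $V$. By Proposition \ref{leafwise}(2), their period
maps fill $P_0+\T^0(\Hc)$. By the same proposition and Lemma \ref{moser}(2), two
of them with the same period map are $\G$-equivalent.

$\quad3.$ Let $\Phi\in\G$ carry such a structure $\pi$ to another one, $\pi'$.
The Casimir $\vp\circ\Phi$ is constant on the connected fibres of a small tube,
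so it equals $g\circ\vp$. By Lemma \ref{unique}, $g\in\D$ and
$P_\pi=P_{\pi'}\circ g$. Conversely, if $g\in\D$, then $g^{-1}\circ\vp-\vp$ is
flat along $V$. Lemma \ref{moser}(1) gives $\Phi$ with $\vp\circ\Phi=g\circ\vp$
and $\Phi-\id$ flat along $V$. So the period maps of the structures equivalent
to $\pi$ form exactly one $\D$-orbit.
\end{proof}

\begin{rem}
The hypothesis on $P_0$ is needed. If $\vp$ is a complex cubic form and $\nu$
is the standard volume, the real fields $E$ and $iE$ defined by the Euler field
commute and preserve $\pi_0$. For $a\in\T$, the structure $\pi_0+a(\vp)\,E\wedge
iE$ then lies in $\Pc$, and it has rank six where $a(\vp)\neq0$. We do not
classify these structures of rank six.
\end{rem}

\subsection{Germs determined by their Taylor series}

We say that $\pi_0$ is \emph{determined} if every smooth Poisson germ which is
formally equivalent to $\pi_0$ is smoothly equivalent to it. When $\F=\R$ and
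$\kappa=0$, the period map is the area $A(t)=\int_{F_t}\nu/\diff\vp$.

\begin{cor}\label{determined}
The germ $\pi_0$ is determined if and only if one of the following holds:
\begin{enumerate}
\item $\F=\R$ and $\kappa=1$;
\item $\F=\R$, $\kappa=0$ and $A'$ is not negligible;
\item $\F=\C$ and $\mu\leq2$.
\end{enumerate}
\end{cor}

We need the formal version of two results of \cite{pic}.

\begin{lma}\label{formal}
Let $\F=\R$. A formal function $f$ with $\diff\vp\wedge\diff f=0$ lies in
$\R[[\vp]]$. A formal $1$-form $\alpha$ with $\diff\vp\wedge\diff\alpha=0$ can
be written $\diff f+g\,\diff\vp$.
\end{lma}
\begin{proof}
Let $\alpha_0$ be the given function or $1$-form. The Koszul complex of
$\diff\vp$ is exact in degrees at most $2$, so we find successively $\alpha_j$
with $\diff\alpha_j=\diff\vp\wedge\alpha_{j+1}$. The series
$\sum(-\vp)^j\alpha_j/j!$ is closed. Thus $\alpha_0$ is the sum of a closed form
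and of $\vp\alpha'$, where $\alpha'$ satisfies the same hypothesis. By
iteration, $\alpha_0=\sum\vp^j\beta_j$ with each $\beta_j$ closed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{determined}]
$\quad1.$ If $\kappa=1$, both components $C$ are simply connected, so $\M$ is a
point. If $\kappa\geq2$, some $\pi\in\Pc$ has non-trivial holonomy, and we claim
that it is not isomorphic to a Jacobian structure. Otherwise $\iota_\pi\nu$
would be an invertible multiple of some $\diff f$, with $f(0)=0$. By Lemma
\ref{formal}, there would be a germ of diffeomorphism $a$ of $\R$ such that
$a\circ f-\vp$ is flat at $0$. Lemma \ref{moser}(1) and Proposition
\ref{adapted} would then give an adapted representative with Casimir $\vp$,
whose holonomy is trivial.

$\quad2.$ In the spherical type, suppose that $\diff P_0$ has a moderate right
inverse. For $U\in\T^0(\Hc)$, the differential of $P_0+sU$ then has a moderate
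right inverse $R_s$. The flow of the flat field $-R_sU$ shows that $P_0+U$ lies
in the $\D$-orbit of $P_0$. So $\M$ is a point.

If $\F=\R$, the area $A$ has an asymptotic expansion in terms $t^a(\log t)^j$,
which may be differentiated term by term \cite{jea}. So either $1/A'$ is
moderate, and the preceding argument applies, or $A'$ is negligible. In the
second case, $\Pc$ contains a structure whose leaves all have the same area, and
another one for which this fails in every neighbourhood of $0$.

If $\F=\C$ and $\mu\leq2$, we may take $\vp=x^{\mu+1}+y^2+z^2$. The leading term
of $[\nu/\diff\vp]$ is then $t^{1/(\mu+1)}v$, where $v\neq0$ is a multivalued
constant section of $\Hc\otimes\C$ \cite{agv}. The map $\zeta\mapsto\Re(\zeta
v)$ sends $\C$ onto $\Hc_t$. This is clear for $\mu=1$, and for $\mu=2$ it holds
because $v$ is an eigenvector of the monodromy with a non-real eigenvalue. Hence
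$\diff P_0$ has a moderate right inverse on each sector, and these can be glued.

$\quad3.$ Let $\F=\C$ and $\mu\geq3$. The integrals of $\sigma_0$ over
$\mu$-tuples of integral $2$-cycles lying in a common leaf form a subset $Z$ of
$\R^\mu$. It is a countable union of smooth images of surfaces, so it has
measure zero. Choose $t_n\to0$ and $U\in\T^0(\Hc)$ such that the coordinates of
$(P_0+U)(t_n)$ in an integral basis lie outside $Z$. By Proposition
\ref{leafwise}(2), $P_0+U$ is the period map of some $\pi\in\Pc$. This germ is
not isomorphic to $\pi_0$.
\end{proof}

\begin{rem}
For $\mu=1$, together with formal linearization \cite{wei}, we recover the
linearization theorems for $\mathfrak{so}_3$ and $\mathfrak{sl}_2(\C)$. Over
$\R$, every $\vp=x^{2n+1}+\psi(y,z)$ with an isolated singularity gives a
determined germ, because $V$ is the graph of a continuous function. This
includes the types $A_{2n}$, $E_6$ and $E_8$, although their leaves are not
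compact. On the other hand, $x^2+y^4+z^4$, with the standard volume, has leaves
that are spheres, and it is not determined. Its weighted degree is the sum of
the weights, which is also the special case in \cite{pic}, so that $A$ is
constant.
\end{rem}

\section{Smooth Poisson cohomology and homology}\label{cohomology}

The Poisson complex of $\pi$ consists of the germs of multivector fields, with
the differential $[\pi,\cdot\,]$. The fields flat at $0$ form a subcomplex, with
cohomology $H^k_\flat(\pi)$. By Borel's lemma, the quotient is the formal
complex. For $\pi\in\Pc$ we thus have an exact sequence
\begin{equation}\label{les}
\cdots\to H^k_\flat(\pi)\to H^k(\pi)\to\hat H^k(\pi_0)\to
H^{k+1}_\flat(\pi)\to\cdots
\end{equation}

\subsection{The spaces $H^k_\flat(\pi)$}

\begin{thm}\label{flatcoh}
\hfill
\begin{enumerate}
\item Let $\vp$ be of open type and let $\pi\in\Pc$. With coefficients twisted
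by the holonomy, we have
$$
H^0_\flat(\pi)\simeq\bigoplus_CH^0(C,\T^0),\qquad
H^2_\flat(\pi)\simeq\bigoplus_CH^1(C,\T^1),\qquad H^3_\flat(\pi)=\{0\},
$$
and an exact sequence
$$
0\to\bigoplus_CH^1(C,\T^0)\to H^1_\flat(\pi)\to\bigoplus_CH^0(C,\T^1)\to0 .
$$
\item Let $\vp$ be of spherical type and let $\pi$ be adapted, with Casimir
$\vp$. Let $c_j:\T^j\to\T^{j-1}(\Hc)$ be the contraction with $\diff P_\pi$. For
all $k$, we have an exact sequence
$$
0\to\coker c_{k-1}\to H^k_\flat(\pi)\to\ker c_k\to0 .
$$
\end{enumerate}
\end{thm}
\begin{proof}
In (1), we may assume that $\pi$ is adapted. As for any regular Poisson
structure \cite{vai}, we filter the complex by the number of factors transverse
to the leaves. The symplectic form and the orthogonal projection onto the leaves
are moderate in $|m|$. So the graded pieces of the flat complex are the
complexes $\Omega^{*,j}$. We obtain a spectral sequence with first term
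$H^i(\Omega^{*,j})$, whose differentials raise $i$ by at least $2$.

In the open type, these differentials vanish by Proposition \ref{leafwise}(1),
and (1) follows.

In the spherical type, only the differential from $(0,j)$ to $(2,j-1)$ can be
non-zero. We compute it in a Milnor chart, with real coordinates $t_l$ on
$\Delta$. For $v\in\T^j$,
$$
[\pi,v]=\pm\sum_l\frac{\p\pi}{\p t_l}\wedge\iota_{\diff t_l}v .
$$
The bivector $\p\pi/\p t_l$ corresponds, up to sign, to the leafwise form
$\p\sigma/\p t_l$, whose class is $\p P_\pi/\p t_l$. So the differential is $\pm
c_j$, which gives (2).
\end{proof}

\subsection{The spaces $H^k(\pi_0)$}

\begin{prp}\label{split}
The sequences
$$
0\to H^k_\flat(\pi_0)\to H^k(\pi_0)\to\hat H^k(\pi_0)\to0
$$
are exact for all $k$ in each of the following cases:
\begin{enumerate}
\item $\F=\R$ and $\kappa\geq1$;
\item $\F=\R$, $\kappa=0$, and $A'$ is either zero or not negligible;
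\item $\F=\C$, $\vp$ is weight homogeneous and $\nu$ is the standard volume.
\end{enumerate}
In the real cases, $H^k_\flat(\pi_0)\simeq\T^{\oplus n_k}$, where
$(n_0,n_1,n_2,n_3)$ equals
$$
\begin{array}{ll}
(\kappa+1,\,2\kappa,\,\kappa-1,\,0)&\hbox{if }\kappa\geq1,\\
(1,0,0,1)&\hbox{if }\kappa=0\hbox{ and }A'\hbox{ is not negligible},\\
(1,1,1,1)&\hbox{if }\kappa=0\hbox{ and }A'=0.
\end{array}
$$
\end{prp}
\begin{proof}
The values of $n_k$ follow from Theorem \ref{flatcoh}. Indeed, the holonomy of
$\pi_0$ is trivial if $\kappa\geq1$, and $c_1$ is the multiplication by $A'$ if
$\kappa=0$. By (\ref{les}), it remains to lift each formal class to a smooth
cocycle.

Let $\F=\R$. Degree $3$ is trivial. Contraction with $\nu$ identifies the
$2$-cocycles with the $1$-forms $\alpha$ such that
$\diff\vp\wedge\diff\alpha=0$. So degrees $0$ and $2$ follow from Lemma
\ref{formal} and Borel's lemma.

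The coboundary of a vector field $X$ corresponds, up to sign, to
$\diff(X\vp)-(\Div X)\,\diff\vp$, where the divergence is taken with respect to
$\nu$. By Lemma \ref{formal}, a formal $1$-cocycle thus satisfies $\hat
X\vp=\hat a(\vp)$ and $\Div\hat X=\hat a'(\vp)$. Choose smooth $a$ and $X$ with
these Taylor series. After adding to $X$ a flat multiple of $\nabla\vp$, we have
$X\vp=a(\vp)$. The coboundary of $X$ is then $\pm(\Div X-a'(\vp))\,\pi_0$, which
corresponds to an element of $\Omega^{2,0}$.

We claim that its class in $H^2_\flat(\pi_0)$ is zero. If $\kappa\geq1$, this
follows from Proposition \ref{leafwise}(1). If $\kappa=0$ and $A'$ is not
negligible, then $H^2_\flat(\pi_0)=\{0\}$. If $A'=0$, the integral of this
element over $F_t$ is $\pm\bigl((aA)'-a'A\bigr)=0$, by Stokes' formula. So in
each case a flat correction makes $X$ a cocycle.

In case (3), the complexified formal complex is the completed tensor product of
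the holomorphic one and of its conjugate. By \cite{pic}, the cohomology of the
holomorphic complex is generated over $\C[[\vp]]$ by finitely many weight
homogeneous polynomial cocycles $z_i$. The K\"unneth formula, applied in each
weight, shows that the $z_i\wedge\bar z_j$ generate $\hat H^*(\pi_0)\otimes\C$
over $\C[[\vp,\bar\vp]]$. Borel's lemma lifts the coefficients to smooth
Casimirs.
\end{proof}

\begin{rem}
When $\vp$ is weight homogeneous and $\nu$ is the standard volume, $A$ is a
multiple of a power of $t$, so Proposition \ref{split} always applies. Together
with the formal spaces given in \cite{pic}, it determines the smooth cohomology
of all the brackets considered there, over $\R$ and over $\C$. Moreover, $\pi_0$
is unimodular for every $(\vp,\nu)$. Contraction with an invariant volume form
therefore identifies its smooth Poisson homology $H_k(\pi_0)$ with
$H^{3-k}(\pi_0)$ if $\F=\R$, and with $H^{6-k}(\pi_0)$ if $\F=\C$.
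\end{rem}

\end{document}
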